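\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[A residue count for Julia sets and invariant rays]{A residue count for the continuity of Julia sets and invariant rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For perturbations of a rational map with parabolic points, X.~Wang has related the Hausdorff convergence of Julia sets and invariant rays to the horocyclic convergence of multipliers. The original proofs rest on Oudkerk's theory of parabolic implosion. We give a short proof that uses no implosion theory.

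All the results follow from one inequality. If a parabolic point splits into simple fixed points, of which $a$ are horocyclically attracting and $b$ are horocyclically repelling, then the number $s$ of immediate basins that persist satisfies $\max\{a,b\}\le s\le a+b-1$, unless $a=b=s=0$. The proof is an area estimate followed by two applications of the residue theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Let $f_n\to f_0$ be rational maps of the same degree $d\ge2$, converging uniformly on the sphere. Every Hausdorff limit of the Julia sets $J(f_n)$ contains $J(f_0)$, and the inclusion can be strict when $f_0$ has a parabolic cycle \cite{D}. Wang \cite{W} has recently shown how this is governed by the multipliers of the periodic points born from that cycle. Our purpose is to give a short, self-contained proof of Wang's theorems. The quadratic family shows what they look like.

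\begin{thm}[{\cite[Theorem 1.1]{W}}]\label{quad}
Let $P_\lambda(z)=\lambda z+z^2$, let $\lambda_0$ be a primitive $q$th root of unity, and let $\lambda_n\to\lambda_0$ with $\lambda_n\ne\lambda_0$. Then $J(P_{\lambda_n})\to J(P_{\lambda_0})$ if and only if $|\re(1/(1-\lambda_n^q))|\to\infty$.
\end{thm}

A fixed point $p$ with multiplier $\lambda\neq1$ is called \emph{simple}, and its index is $\iota(p)=1/(1-\lambda)$. It is attracting exactly when $\re\iota(p)>1/2$. Multipliers $\lambda_n\to1$ converge \emph{horocyclically} if $|\re(1/(1-\lambda_n))|\to\infty$.

Let $\zeta$ be a parabolic point of $f_0$. Take the least $l$ with $f_0^l(\zeta)=\zeta$ and $(f_0^l)'(\zeta)=1$, and let $\nu+1$ be the multiplicity of $\zeta$ as a fixed point of $f_0^l$. For large $n$, the map $f_n^l$ has $\nu+1$ fixed points near $\zeta$, counted with multiplicity. At $\zeta$, we say that
\begin{itemize}
\item $(f_n)$ is \emph{generic} if these fixed points are simple;
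\item $f_n\to f_0$ \emph{horocyclically} if all their multipliers tend to $1$ horocyclically;
\item a generic $(f_n)$ is a \emph{$*$-sequence} if, for each $n$, exactly one of them is attracting or exactly one is repelling. We call that point \emph{exceptional}.
\end{itemize}
If $\zeta$ is not mentioned, the condition is imposed at every parabolic point. (In \cite{W}, genericity excludes all parabolic points of $f_n$ near $\zeta$, which is slightly more restrictive.)

McMullen \cite{Mc} proved that horocyclic convergence implies $J(f_n)\to J(f_0)$ when $f_0$ is geometrically finite and critical relations are preserved. The two main theorems of \cite{W} are the following.

\begin{thm}[{\cite[Theorem 1.2]{W}}]\label{nec}
If $(f_n)$ is generic and $J(f_n)\to J(f_0)$, then $f_n\to f_0$ horocyclically.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{W}}]\label{equiv}
If $f_0$ has no rotation domains and $(f_n)$ is a $*$-sequence, then $J(f_n)\to J(f_0)$ if and only if $f_n\to f_0$ horocyclically.
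\end{thm}

These have refinements that treat one basin at a time. Assume $l=1$, and let $A_1,\dots,A_\nu$ be the immediate basins of $\zeta$. We say that $A_k$ \emph{persists} if it is disjoint from every Hausdorff limit of $(J(f_n))$, and that it \emph{implodes} if it meets every such limit.

For each $k$, fix curves $\gamma_{n,k}$ on $[0,\infty)$, $n\ge0$, with $f_n(\gamma_{n,k}(t))=\gamma_{n,k}(t+1)$, such that $\gamma_{0,k}\subset A_k$ and $\gamma_{n,k}\to\gamma_{0,k}$ locally uniformly. We write $\gamma_{n,k}\rightrightarrows\gamma_{0,k}$ if the convergence is uniform, and $\gamma_{n,k}\not\rightrightarrows\gamma_{0,k}$ if it is uniform along no subsequence.

\begin{thm}[{\cite[Theorem 1.4]{W}}]\label{one}
If $(f_n)$ is generic at $\zeta$, the following are equivalent.
\begin{enumerate}
\item There are fixed points $\zeta_n\to\zeta$ of $f_n$ whose multipliers tend to $1$ horocyclically.
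\item Every subsequence has a further subsequence along which some $A_k$ persists.
\item Every subsequence has a further subsequence along which $\gamma_{n,k}\rightrightarrows\gamma_{0,k}$ for some $k$.
\end{enumerate}
\end{thm}

A $*$-sequence converges \emph{$\ell$-horocyclically} at $\zeta$ if its $\nu$ non-exceptional fixed points can be labeled so that $|\re\iota|$ tends to infinity for $\ell$ of them and is bounded for the others.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{W}}]\label{partial}
If $(f_n)$ is a $*$-sequence at $\zeta$ and $0\le\ell\le\nu$, the following are equivalent.
\begin{enumerate}
\item $f_n\to f_0$ $\ell$-horocyclically at $\zeta$.
\item Every subsequence has a further subsequence along which $\ell$ of the basins $A_k$ persist and the others implode.
\item Every subsequence has a further subsequence along which $\gamma_{n,k}\rightrightarrows\gamma_{0,k}$ for $\ell$ values of $k$, and $\gamma_{n,k}\not\rightrightarrows\gamma_{0,k}$ for the others.
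\end{enumerate}
Moreover, $f_n\to f_0$ horocyclically at $\zeta$ if and only if every $A_k$ persists, and if and only if $\gamma_{n,k}\rightrightarrows\gamma_{0,k}$ for every $k$.
\end{thm}

Now let $f_n,f_0$ be monic centered polynomials with connected Julia sets, with $l$ arbitrary. Let $\Theta$ be the set of angles of the external rays of $f_0$ landing at $\zeta$, and let $\Theta_\nu\subset\Theta$ contain one angle for each repelling direction. We say that \emph{the $\theta$-ray converges} if $\overline{R_{f_n}(\theta)}\to\overline{R_{f_0}(\theta)}$ in the Hausdorff topology. Limits of rays were studied by Petersen and Zakeri \cite{PZ1,PZ2}.

\begin{thm}[{\cite[Theorems 1.7 and 1.8]{W}}]\label{rays}
If $(f_n)$ is generic at $\zeta$ and the $\theta$-ray converges for all $\theta\in\Theta$, then $f_n\to f_0$ horocyclically at $\zeta$.

For a $*$-sequence at $\zeta$ the converse holds. Such a sequence converges $\ell$-horocyclically at $\zeta$ if and only if every subsequence has a further subsequence along which the $\theta$-ray converges for exactly $\ell$ angles $\theta\in\Theta_\nu$.
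\end{thm}

We deduce all these results from the local form of one counting statement, which we have not found in the literature. Its hypotheses can be met by passing to a subsequence of any generic sequence.

\begin{thm}\label{count}
Let $f_0$ be rational, let $l=1$, and let $(f_n)$ be generic at $\zeta$ with $J(f_n)\to X$. Suppose that the fixed points near $\zeta$ are labeled so that $\re\iota$ tends to $+\infty$ for $a$ of them, tends to $-\infty$ for $b$ of them, and is bounded for the rest. Let $s$ be the number of basins $A_k$ disjoint from $X$. Then
\begin{equation}\label{main}
a=b=s=0\qquad\text{or}\qquad \max\{a,b\}\le s\le a+b-1 .
\end{equation}
\end{thm}

For instance, Oudkerk's example $z+z^4+1/n$ from \cite{Ou02} has $\nu=3$ and $a=b=2$. Real orbits escape, so one basin implodes, and \eqref{main} shows that the other two persist.

\vspace{5pt}
\noindent\textbf{Idea of the proof.}
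We use a meromorphic form $\omega$ whose residues are minus the indices, up to a bounded error, and for which a step of $f=f_n$ takes time $1+O(|f(z)-z|^2)$. The error is comparable to the area of a wandering disk, so its sum along an orbit is bounded, however long the orbit stays near $\zeta$. Thus $\im\int\omega$ is bounded along invariant curves.

Draw one invariant curve from each petal into a small disk around $\zeta$. Some curves leave the disk again, and the others land at fixed points. Cutting the disk along the first kind and applying the residue theorem gives the lower bound in \eqref{main}. Cutting along the second kind gives the upper bound.

This replaces the gate structures, perturbed Fatou coordinates, horn maps and Lavaurs maps of \cite{Ou99,Ou02}, as well as Oudkerk's algorithm and the tree combinatorics in \cite{W}. We use no result from those papers.

Several ingredients have earlier sources. The form $\omega$ is a one-term correction of Buff's form, which appeared in \cite{Ch} and was applied to invariant curves in \cite{PZ2}. Approximation of a near-parabolic map by a flow modulo powers of $f(z)-z$ occurs in Rib\'on's work \cite{R1}. Computing transit times from residues is a familiar device; see \cite{DES,Ou99,BT,R2}. Bounding a sum by the area of disjoint images is classical, and Step 3 in Proposition \ref{upper} is in the spirit of the Pommerenke--Levin--Yoccoz inequality \cite{H}.

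\vspace{5pt}
\noindent\textbf{Structure of the paper.}
The form is constructed in \S\ref{form}, and the area estimate is proved in \S\ref{orbits}. The inequality \eqref{main} is proved in \S\ref{generic} and specialized to $*$-sequences in \S\ref{star}. The theorems above are deduced in \S\ref{proofs}.

\vspace{5pt}
\noindent\textbf{Notations.}
We write $\D_r=\{|z|<r\}$. For $\lambda$ near $1$, $\log\lambda$ is the principal logarithm and $\lambda^x=e^{x\log\lambda}$. The relation $X\asymp Y$ means that $X/Y$ lies between two positive constants.

\section{A time form following Buff}\label{form}

The setting of \S\S\ref{form}--\ref{star} is local. The maps $f_n$ are holomorphic on a fixed neighborhood of $0$ and converge uniformly to
$$f_0(z)=z+z^{\nu+1}+O(z^{\nu+2}).$$
The $\nu+1$ fixed points of $f_n$ near $0$ are assumed simple. They tend to $0$, and their multipliers tend to $1$. Put $g_n(z)=f_n(z)-z$. The index $n$ is always large, and we usually omit it, writing $f=f_n$ and $g=g_n$. Integrating $dz/g$ over a fixed circle shows that
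\begin{equation}\label{sum}
\textstyle\sum_p\iota(p)=O(1).
\end{equation}

\begin{lem}\label{omega}
On a fixed neighborhood of $0$ there are holomorphic functions $h=h_n$ and $u=u_n$, with $h_n\to h_0$ uniformly and $h_0(0)=1$, such that $\omega=h\,dz/g$ has the following properties, for a constant $C_0$ independent of $n$.
\begin{enumerate}
\item Its residue at a fixed point $p$ of multiplier $\lambda$ is $1/\log\lambda=-\iota(p)+O(1)$.
\item If $z$ is not fixed, then $\int_{[z,f(z)]}\omega=1+u(z)$, and $|u|\le C_0|g|^2$.
\item $f^*\omega=\omega+du$, and $|f^*\omega/\omega-1|\le C_0|g|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We shrink the neighborhood finitely many times, independently of $n$. Let $H=g'/\log(1+g')$, with value $1$ where $g'=0$; then $H\,dz/g$ is Buff's form. We have $g(z+tg(z))=g(z)Q(z,t)$, where
$$Q(z,t)=1+\int_0^tg'(z+\tau g(z))\,d\tau$$
is close to $1$ for $0\le t\le 1$. Hence
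$$T(z):=\int_{[z,f(z)]}\frac{H(\xi)}{g(\xi)}\,d\xi=\int_0^1\frac{H(z+tg(z))}{Q(z,t)}\,dt$$
is holomorphic, also at the fixed points. At a fixed point, $H=(\lambda-1)/\log\lambda$ and $Q=1+t(\lambda-1)$, so $T=1$. Therefore $v=(T-1)/g$ is holomorphic. The functions $v_n$ converge uniformly on a small circle, hence inside it.

Set $h=H-gv$, so that $\omega=H\,dz/g-v\,dz$. Then (1) is clear. By Taylor's formula, $\int_{[z,f(z)]}\omega=1+u(z)$ with
$$u(z)=g(z)v(z)-\int_{[z,f(z)]}v(\xi)\,d\xi=-g(z)^2\int_0^1(1-t)\,v'(z+tg(z))\,dt .$$
This gives (2), and also $u'=O(|g|)$. Differentiating (2) gives $f^*\omega=\omega+du$, and $du/\omega=u'g/h=O(|g|^2)$.
\end{proof}

Fix a small $\delta>0$. We write $X\approx Y$ if $|X/Y-1|\le C\delta$, with $C$ depending only on $C_0$. This symbol is used finitely many times, and we take $\delta$ so small that all the resulting errors are less than $1/100$.

Choose a small disk $D=\D_r$, inside the neighborhood of Lemma \ref{omega}, on which
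$$|g'|<\delta,\qquad |h-1|<\delta,\qquad |g_0(z)/z^{\nu+1}-1|<\delta .$$
Then $f$ is injective on $D$. Put $w=-1/(\nu z^\nu)$. On any given compact subset of $D\setminus\{0\}$ we have
\begin{equation}\label{dw}
\omega\approx dw\quad\text{for large }n .
\end{equation}

We recall the attracting petals \cite[\S10]{Mil}. As $z\to0$, we have $w\circ f_0=w+1+o(1)$. For large $L$, the set $\{\re w>L\}$ has $\nu$ components $U_1,\dots,U_\nu\subset\D_{r/2}$, and $w$ maps each conformally onto a half-plane. We have $f_0(U_k)\subset U_k$ and $|w\circ f_0-w-1|<1/2$ on $U_k$. Every orbit that converges to $0$ without hitting it enters some $U_k$, and $\arg w\to0$ along it, locally uniformly.

Since $|g_0\circ f_0^j|\le 2/(L+j/2)$ on $U_k$, we may choose $L$ so that
\begin{equation}\label{small}
\sum_{j\ge0}\sup_{U_k}|g_0\circ f_0^j|^2<\delta/2 .
\end{equation}
For $\epsilon>0$, choose $m=m(\epsilon)\ge1$ with $f_0^j(U_k)\subset\D_{\epsilon/2}$ for all $j\ge m$ and all $k$. Let $z_k\in U_k$ be the point with $w(z_k)=L+1$. Then $[z_k,f_0(z_k)]\subset U_k$ when $L$ is large. We will also use the compact disks
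\begin{equation}\label{disks}
B_{k,i}=\{z\in U_k:\ |w(z)-w(f_0^i(z_k))|\le i/3\},\qquad i\ge1 .
\end{equation}

\section{Controlling orbits by area}\label{orbits}

The following lemma is our only estimate on long orbits. It says that one orbit staying near $0$ controls all the orbits from a compact part of its petal.

\begin{lem}\label{area}
Let $K\subset U_k$ be compact. For every sufficiently small $\epsilon$, the following holds for all large $n$. Let $N\ge m=m(\epsilon)$, and suppose that some $z\in K$ satisfies $|f^j(z)|\le\epsilon$ for $m\le j\le N$. Then
\begin{enumerate}
\item $f^j(K)\subset\D_{2\epsilon}$ for $m\le j\le N$;
\item $\sum_{j=0}^NM_j^2\le\delta$, where $M_j=\max_K|g\circ f^j|$;
\item $(f^j)^*\omega\approx\omega$ on $K$ for $0\le j\le N$.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge $K$ to a closed round disk in the coordinate $w$. Choose a small closed disk $B\subset K$ with $f_0^j(B)\cap B=\emptyset$ for all $j\ge1$. Take $\epsilon$ so small that $\D_{3\epsilon}\subset D\setminus K$. For large $n$, we have $f(\D_{2\epsilon})\subset D$ and $|g|\le2\epsilon^2$ on $\overline{\D}_\epsilon$. By continuity and \eqref{small}, we also have
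$$f^j(K)\subset U_k\ \text{ and }\ f^j(B)\cap B=\emptyset\quad(1\le j\le m),\qquad \sum_{j<m}M_j^2<\delta/2 .$$
The constants below depend on $K$ and $B$, but not on $\epsilon$, $n$, $j$ or $N$.

We use induction on $N$, so assume (1) and (2) for the indices below $N$. Then $f^j(K)\subset D$ for $j\le N$, and multiplying the estimates of Lemma \ref{omega}(3) gives (3).

Since $|g|\asymp1$ on $K$, (3) implies $|(f^j)'|\asymp|g\circ f^j|$ on $K$. Since $g'$ is bounded, $g\circ f^j$ therefore has bounded logarithmic derivative on $K$. Hence
\begin{equation}\label{dist}
|(f^j)'|\asymp|g\circ f^j|\asymp M_j\quad\text{on }K,\qquad 0\le j\le N .
\end{equation}
In particular, $\operatorname{diam}f^N(K)\le C|g(f^N(z))|\le2C\epsilon^2<\epsilon$ if $\epsilon$ is small. This proves (1).

Now $f^j(B)\cap B=\emptyset$ for all $1\le j\le N$. As $f$ is injective on $D$, the sets $f^j(B)$, $m\le j\le N$, are pairwise disjoint, and they lie in $\D_{2\epsilon}$. By \eqref{dist},
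$$\sum_{j=m}^NM_j^2\le C\sum_{j=m}^N\operatorname{area}f^j(B)\le4\pi C\epsilon^2<\delta/2$$
if $\epsilon$ is small. This proves (2).
\end{proof}

Let $d_{n,k}=\sup_j|f_n^j(z_k)-f_0^j(z_k)|$, with $d_{n,k}=1$ if the $f_n$-orbit of $z_k$ leaves $D$. Adapting terms from \cite{PZ1}, we call $k$ \emph{tame} if $d_{n,k}\to0$, and \emph{wild} if $\liminf_n d_{n,k}>0$. After passing to a subsequence, each $k$ is tame or wild.

\begin{cor}\label{dich}
Let $K\subset U_k$ be compact.
\begin{enumerate}
\item If $k$ is tame, then $\sup_j\max_K|f_n^j-f_0^j|\to0$. For large $n$, statements (2) and (3) of Lemma \ref{area} hold for every $N$.
\item If $k$ is wild and $\epsilon$ is small, then for large $n$ every $z\in K$ satisfies $|f^j(z)|>\epsilon$ for some $j\ge m(\epsilon)$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $z_k\in K$. For (1), apply Lemma \ref{area} with $z=z_k$ and $\epsilon$ arbitrarily small. If (2) fails for some large $n$, the lemma keeps the orbit of $z_k$ in $\D_{2\epsilon}$ from time $m$ on, so $d_{n,k}\le3\epsilon$. This is impossible for small $\epsilon$.
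\end{proof}

The next two propositions show that tameness decides both kinds of convergence considered in \S\ref{int}.

\begin{pro}\label{julia}
Suppose that the maps $f_n\to f_0$ are rational, and let $A_k\supset U_k$ be the immediate basin. If $k$ is tame, then every Hausdorff limit of $(J(f_n))$ misses $\bigcup_jf_0^{-j}(U_k)$, so $A_k$ persists. Conversely, if $A_k$ persists, then $k$ is tame. Consequently, if $k$ is wild, then $A_k$ implodes.
\end{pro}

\begin{proof}
Let $k$ be tame. A point of $f_0^{-j}(U_k)$ has a neighborhood that $f_n^j$ maps into a fixed compact subset of $U_k$ for large $n$. By Corollary \ref{dich}(1) and Montel's theorem, this neighborhood lies in the Fatou set of $f_n$ for large $n$.

Suppose that $A_k$ persists. Choose three repelling periodic points of $f_0$, and let $\Omega_n$ be the sphere minus their continuations for $f_n$. The spherical metric is at most a fixed multiple of the hyperbolic metric of $\Omega_n$.

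Fix a large $i$. For large $n$, the disk $B_{k,i}$ misses $J(f)$, so all iterates of $f$ map it into $\Omega_n$. The hyperbolic distance between $f^i(z_k)$ and $f^{i+1}(z_k)$ in the interior of $B_{k,i}$ is $O(1/i)$. By the Schwarz--Pick lemma, all steps of the orbit of $z_k$ from time $i$ on have spherical length at most $C/i$, with $C$ independent of $i$ and $n$.

Given a small $\epsilon$, for large $n$ we have $f(\D_\epsilon)\subset\D_{2\epsilon}$, and $|g|\ge\epsilon^{\nu+1}/2$ on the annulus $\epsilon\le|z|\le2\epsilon$. Choose $i\ge m(\epsilon)$ with $C/i$ much smaller than $\epsilon^{\nu+1}$. From time $i$ on, the orbit can neither visit this annulus nor jump over it, so it stays in $\D_\epsilon$. Thus $\limsup_n d_{n,k}\le2\epsilon$, and $k$ is tame.

The last assertion follows by applying this to subsequences along which $J(f_n)$ converges.
\end{proof}

\begin{pro}\label{curves}
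Let $\gamma_n\to\gamma_0$ be curves converging locally uniformly on $[0,\infty)$, with $\gamma_0\subset U_k$. For $n\ge0$, assume $\gamma_n(t+1)=f_n(\gamma_n(t))$ whenever $\gamma_n[0,t]\subset D$.

If $k$ is tame, then $\gamma_n\rightrightarrows\gamma_0$. If $k$ is wild and $\epsilon$ is small, then every Hausdorff limit of $(\overline{\gamma_n})$ contains a point of $\partial\D_\epsilon\setminus\gamma_0$; in particular, $\gamma_n\not\rightrightarrows\gamma_0$.
\end{pro}

\begin{proof}
Let $K\subset U_k$ be a compact neighborhood of $\gamma_0[0,1]$. The tame case follows from Corollary \ref{dich}(1) and the equicontinuity of $(f_0^j)$ on $K$.

In the wild case, Corollary \ref{dich}(2) gives a first time $t_n>m$ with $|\gamma_n(t_n)|=\epsilon$, and $t_n\to\infty$. Any limit point $y$ of $\gamma_n(t_n)$ has the form $y=f_0(x)$ with $|x|\le|y|=\epsilon$. On the other hand, $|\gamma_0(t)|<|\gamma_0(t-1)|$ for large $t$, because $\arg w\to0$ along $\gamma_0$. As $f_0$ is injective on $D$, it follows that $y\notin\gamma_0$ if $\epsilon$ is small.
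\end{proof}

\section{Counting for generic perturbations}\label{generic}

Call the sequence \emph{regular} if each $k$ is tame or wild, and the fixed points are labeled so that, for each label, $\re\iota$ tends to $+\infty$, tends to $-\infty$, or is bounded. Every subsequence has a regular subsequence.

For a regular sequence, call a labeled fixed point a \emph{sink} if $\re\iota\to+\infty$, and a \emph{source} if $\re\iota\to-\infty$. Let $a$, $b$ and $s$ be the numbers of sinks, sources and tame indices. They do not change on passing to a subsequence.

\begin{thm}\label{local}
Every regular sequence satisfies \eqref{main}.
\end{thm}

This will follow from Propositions \ref{lower} and \ref{upper}. We first construct the curves along which we cut.

Let $K_k\subset U_k$ be a connected compact neighborhood of $[z_k,f_0(z_k)]$. Fix $\epsilon$ so small that Lemma \ref{area} and Corollary \ref{dich} apply to each $K_k$, that $\D_{3\epsilon}$ misses each $K_k$, and that $|w|>2L$ on $\partial\D_\epsilon$. Put $\Delta=\D_\epsilon$ and $m=m(\epsilon)$. Define the piecewise smooth curve
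$$c_k(t)=z_k+tg(z_k)\quad(0\le t\le1),\qquad c_k(t+1)=f(c_k(t)).$$
Stop it at the first time $T_k>m$ with $|c_k(T_k)|=\epsilon$, and put $T_k=\infty$ if there is no such time. By Corollary \ref{dich}, for large $n$ we have $T_k=\infty$ exactly when $k$ is tame.

\begin{lem}\label{cuts}
For large $n$, the following hold.
\begin{enumerate}
\item $\omega(c_k'(t))\approx1$ along $c_k$.
\item $\im\int\omega$ is bounded over all subarcs of $c_k$, uniformly in $n$.
\item The curves $c_k$ are simple and pairwise disjoint.
\item Each $c_k$ enters $\Delta$ once, at a point $x_k\in U_k$ with $|\arg w(x_k)|<1/10$. If $k$ is wild, its exit point $y_k=c_k(T_k)$ has $|\arg w(y_k)|>\pi/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{area} applies with $K=K_k$, $z=z_k$ and any integer $N$ with $m\le N\le T_k$. On $[0,1]$ we have $\omega(c_k')=h(c_k)g(z_k)/g(c_k)\approx1$, and Lemma \ref{area}(3) extends this to the whole curve. This proves (1).

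Lemma \ref{omega}(2),(3) and induction give
\begin{equation}\label{time}
\int_{c_k[j,j+1]}\omega=1+u(c_k(j)),\qquad\text{where}\quad\sum_j|u(c_k(j))|\le C_0\delta
\end{equation}
by Lemma \ref{area}(2). Incomplete steps contribute a bounded amount by (1). This proves (2).

The arc $c_k[0,m]$ lies in a fixed compact subset of $U_k$, so $(w\circ c_k)'\approx1$ there by \eqref{dw}. As $w(z_k)>0$, along this arc $|\arg w|<1/10$ and $|w|$ increases strictly. Hence the arc is simple, and it crosses $\partial\Delta$ once. At $T_k$, the left derivative of $w\circ c_k$ is again $\approx1$, while that of $|w\circ c_k|$ is at most $0$. This proves (4).

Suppose $c_k(t)=c_{k'}(t')$ with $t\le t'$. By injectivity of $f$ we may assume $t<1$. The common point then lies outside $\overline\Delta$, so $t'<m$. Hence $k=k'$ and $t=t'$, which proves (3).
\end{proof}

Let $\Gamma_k$ be the part of $c_k$ starting at $x_k$. For a region $R\subset\Delta$ with piecewise smooth boundary free of fixed points, the residue theorem gives
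\begin{equation}\label{res}
\im\int_{\partial R}\omega=-2\pi\sum_{p\in R}\re\iota(p)+O(1).
\end{equation}
Arcs of $\partial\Delta$ contribute $O(1)$ to the left side, because $\omega$ is bounded there. So do arcs of the $\Gamma_k$, by Lemma \ref{cuts}(2).

\begin{pro}\label{lower}
We have $s\ge\max\{a,b\}$.
\end{pro}

\begin{proof}
The wild curves $\Gamma_k$ are $\nu-s$ disjoint crosscuts of $\Delta$. They divide it into $\nu-s+1$ Jordan domains. We claim that each of these domains $R$ contains a fixed point.

If not, $\omega$ has a primitive $F$ near $\overline R$, and $\re F$ attains its minimum over $\overline R$ at some $x\in\partial R$. If $x$ lies on a crosscut $\Gamma_k$, then $x=x_k$, since $\re F$ increases along $\Gamma_k$. Otherwise $x$ is interior to an arc of $\partial\Delta$, and the gradient of $\re F$ at $x$ is an inward normal. Since $dF\approx dw$, in both cases $|\arg w(x)|<1/10$.

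Consider the arc of $\{z\in\partial\Delta:|\arg w|\le\pi/3\}$ containing $x$. By Lemma \ref{cuts}(4), it contains at most one endpoint of a crosscut. We can therefore travel along this arc, within $\partial R$, from $x$ to one of its two ends. Since $dF\approx dw$, this changes $\re F$ by at most
$$\Big(\cos\frac\pi3-\cos\frac1{10}+\frac1{50}\Big)|w(x)|<0,$$
contradicting minimality. This proves the claim.

By \eqref{res}, the sum $\sum_{p\in R}\re\iota(p)$ is bounded. For large $n$, the fixed points in $R$ therefore cannot all be sinks. Counting the fixed points that are not sinks gives $\nu-s+1\le\nu+1-a$. The same argument applies to sources.
\end{proof}

\begin{pro}\label{upper}
If $s\ge1$, then $s\le a+b-1$.
\end{pro}

\begin{proof}
\emph{Step 1. Tame curves land at attracting points.}
Let $k$ be tame, and let $K\subset U_k$ be any connected compact set containing $K_k$. For large $n$, Corollary \ref{dich}(1) gives $\max_K|g\circ f^j|\to0$ as $j\to\infty$. The sets $\bigcup_{j\ge J}f^j(K)$ are connected, since $z_k,f(z_k)\in K$. So they shrink to a fixed point $p$, at which $c_k$ lands.

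Let $\lambda$ be the multiplier of $p$. The form $\omega-dz/((z-p)\log\lambda)$ is holomorphic at $p$. For fixed $n$, \eqref{time} therefore gives $|c_k(j)-p|\asymp|\lambda|^j$ as $j\to\infty$. Hence $|\lambda|<1$. Passing to a subsequence, we assume that the label of the landing point of each tame curve is independent of $n$.

\emph{Step 2. The linearizing coordinate.}
Let $W$ be the open set of points whose orbits stay in $D$ and converge to $p$. By Koenigs' theorem \cite[\S8]{Mil}, there is a holomorphic $\kappa\colon W\to\mathbb C$ with $\kappa\circ f=\lambda\kappa$ and $\kappa'(p)=1$. It is injective, because $f$ is.

The form $\eta=d\kappa/(\kappa\log\lambda)$ is $f$-invariant, and $\eta-\omega$ is holomorphic at $p$. Thus $\eta=\lim_j(f^j)^*\omega$, and Corollary \ref{dich}(1) gives
\begin{equation}\label{eta}
\eta\approx\omega\approx dw\quad\text{on }K\text{, for large }n .
\end{equation}
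The integral of $\eta$ over $c_k[j,j+1]$ is independent of $j$. Letting $j\to\infty$ in \eqref{time} shows that it equals $1$. Hence $\Phi_k(t)=\int_{c_k[0,t]}\eta$ has $1$-periodic imaginary part, and
\begin{equation}\label{phi}
\kappa(c_k(t))=\lambda^{\Phi_k(t)}\kappa(z_k),\qquad|\im\Phi_k(t)|\le1 .
\end{equation}

\emph{Step 3. Separation.}
We claim the following, along any subsequence. \emph{Suppose that tame curves $c_k$ and $c_{k'}$ land at $p$, and that $\kappa(z_{k'})=\lambda^\beta\kappa(z_k)$, where $\beta=\beta_n$ has bounded imaginary part. Then $k=k'$ and $\beta$ is bounded.}

Passing to subsequences and exchanging $k$ and $k'$ if necessary, assume $\re\beta\le0$. There are integers $N=N_n\ge0$ and a constant $M$ with $|\beta+N|\le M$. Fix an integer $i>4M$, and take $K$ above to contain the disk $B_{k,i}$ of \eqref{disks}.

Let $\Phi$ be the primitive of $\eta$ on $B_{k,i}$ that vanishes at $f^i(z_k)$. By \eqref{eta} and Rouch\'e's theorem, for large $n$ it takes every value of modulus at most $i/4$. Choose $y\in B_{k,i}$ with $\Phi(y)=\beta+N$. Then
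$$\kappa(y)=\lambda^{\beta+N+i}\kappa(z_k)=\kappa(f^{N+i}(z_{k'})),$$
so $f^{N+i}(z_{k'})=y\in B_{k,i}$. Since $k'$ is tame, $f_0^{N+i}(z_{k'})$ lies in a fixed compact subset of $U_k$ for large $n$. This forces $k'=k$ and $N$ to be bounded, proving the claim.

\emph{Step 4. Cutting along the tame curves.}
For each landing point $p$, let $\Delta_p=\{z\in W:|\kappa(z)|\le\rho\}$. Choose $\rho=\rho_n$ so small that $\Delta_p$ is a closed Jordan disk in $\Delta$, on which $\eta-\omega$ has a primitive bounded by $1$. These disks are disjoint, and each meets only the curves that land at its own center. Stop each tame $\Gamma_k$ when it first hits its disk.

The endpoints divide $\partial\Delta_p$ into arcs. Let $I$ be one of them, running clockwise from $c_k(t)$ to $c_{k'}(t')$; it is the whole circle if $k=k'$. For some $\theta\in(0,2\pi]$,
$$\sigma:=\int_I\eta=-\frac{i\theta}{\log\lambda},\qquad \im\sigma=-\theta\re\frac1{\log\lambda}>0 .$$
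We claim that $\im\sigma\to+\infty$. Otherwise, pass to a subsequence on which $\im\sigma$ is bounded and $k,k'$ are constant. By \eqref{phi},
$$\kappa(z_{k'})=\lambda^\beta\kappa(z_k),\qquad\beta=\sigma+\Phi_k(t)-\Phi_{k'}(t'),$$
and $\im\beta$ is bounded. Step 3 shows that $k=k'$ and that $\beta$ is bounded. But then $t=t'$ and $\beta=-2\pi i/\log\lambda\to\infty$, a contradiction.

It follows that $\im\int_I\omega\to+\infty$ for every arc $I$. It also follows that $\re(1/\log\lambda)\to-\infty$, so every landing point is a sink. Thus the number $a'$ of landing points is at most $a$.

Remove from $\Delta$ the disks $\Delta_p$, one at a time, together with the truncated curves attached to them. A disk with $e$ curves splits one simply connected region into $e$ such regions, each having an arc $I$ on its boundary. We end with $s-a'+1$ regions.

For each region $R$, the positively oriented boundary runs clockwise along its arcs $I$, and the rest of it contributes $O(1)$ to \eqref{res}. Hence $\sum_{p\in R}\re\iota(p)\to-\infty$, and $R$ contains a source for large $n$. Therefore $b\ge s-a'+1\ge s-a+1$.
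\end{proof}

\section{$*$-sequences}\label{star}

When one fixed point is exceptional, the two bounds in \eqref{main} coincide.

\begin{pro}\label{ell}
A $*$-sequence converges $\ell$-horocyclically if and only if $s=\ell$ along every regular subsequence. It converges horocyclically if and only if it converges $\nu$-horocyclically.
\end{pro}

\begin{proof}
List the values of $|\re\iota|$ at the non-exceptional points in decreasing order. Then $\ell$-horocyclic convergence means that the first $\ell$ values tend to infinity and the rest are bounded. This property can be tested on subsequences of subsequences. So it suffices to show that a regular sequence converges $s$-horocyclically when its exceptional point has constant label and type.

Suppose the exceptional point is attracting. The others have $\re\iota\le1/2$, so $a\le1$ and the convergence is $b$-horocyclic. By \eqref{main}, $s=b$. In the repelling case, exchange $a$ and $b$.

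For each $n$, the values of $\re\iota$ at the non-exceptional points lie on one side of $1/2$. If they all tend to infinity in modulus, then by \eqref{sum} so does the value at the exceptional point. This proves the last assertion.
\end{proof}

\section{The proofs}\label{proofs}

At a parabolic point $\zeta$, we replace $f_n$ by $f_n^l$, which does not change the Julia set. A M\"obius change of coordinate then puts us in the setting of \S\ref{form}.

\begin{proof}[Proof of Theorems \ref{count} and \ref{nec}]
If $J(f_n)\to X$, Proposition \ref{julia} shows that $k$ is tame when $A_k\cap X=\emptyset$, and wild otherwise. So Theorem \ref{count} is a case of Theorem \ref{local}.

If $X=J(f_0)$, then $s=\nu$, and \eqref{main} gives $a+b=\nu+1$ along every regular subsequence. This is horocyclic convergence at $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
One implication is Theorem \ref{nec}. Assume horocyclic convergence, and let $X$ be a Hausdorff limit of $(J(f_n))$. Repelling periodic points are dense in $J(f_0)$ and survive perturbation, so $X\supset J(f_0)$.

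By Sullivan's theorem and the classification of periodic Fatou components \cite[\S16]{Mil}, the Fatou set of $f_0$ is the union of its attracting and parabolic basins. The set $X$ misses the attracting basins, because a small disk around an attracting periodic point remains trapping for the corresponding iterate of $f_n$. At each parabolic point, all indices $k$ are tame by Proposition \ref{ell}. So $X$ misses the parabolic basins by Proposition \ref{julia}. Hence $X=J(f_0)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{one} and \ref{partial}]
After a shift of parameter, $\gamma_{0,k}\subset U_k$. By Propositions \ref{julia} and \ref{curves}, along a regular subsequence each $k$ falls into one of two cases:
\begin{itemize}
\item $k$ is tame, $A_k$ persists, and $\gamma_{n,k}\rightrightarrows\gamma_{0,k}$;
\item $k$ is wild, $A_k$ implodes, and $\gamma_{n,k}\not\rightrightarrows\gamma_{0,k}$.
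\end{itemize}
In Theorem \ref{one}, statement (1) thus says that $a+b>0$ along every regular subsequence, while (2) and (3) each say that $s>0$ along every regular subsequence. These are equivalent by \eqref{main}.

In Theorem \ref{partial}, statements (2) and (3) each say that $s=\ell$ along every regular subsequence. The theorem now follows from Proposition \ref{ell}; its last sentence is the case $\ell=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}]
We use two standard facts \cite{DH}, \cite[\S18]{Mil}. First, the inverse B\"ottcher map $\psi_f$ of a monic polynomial with connected Julia set depends continuously on $f$, locally uniformly on $\widehat{\mathbb C}\setminus\overline{\D}_1$. Second, each ray landing at $\zeta$ is fixed by $f_0^l$ and lands in a repelling direction, and each repelling direction carries such a ray.

Apply the local theory to the inverse branches $F_n$ of $f_n^l$ near $\zeta$. Inversion replaces $\iota$ by $1-\iota$, so it preserves genericity, $*$-sequences, and horocyclic and $\ell$-horocyclic convergence. For $\theta\in\Theta$, put
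$$\gamma_n(t)=\psi_{f_n}\big(\exp(d^{-l(t+t_0)}+2\pi i\theta)\big),$$
with $t_0$ so large that $\gamma_0[0,\infty)$ lies in a petal $U_k$ of $F_0$. Then $\gamma_n\to\gamma_0$ uniformly in the spherical metric on each interval $(-\infty,t]$. Also $f_n^l(\gamma_n(t+1))=\gamma_n(t)$. By uniqueness of path lifting, $\gamma_n(t+1)=F_n(\gamma_n(t))$ as long as $\gamma_n[0,t]\subset D$.

Proposition \ref{curves} now shows that the $\theta$-ray converges if $k$ is tame, and converges along no subsequence if $k$ is wild. If all the rays converge, then $s=\nu$, so $a+b=\nu+1$, along every regular subsequence. This proves the first assertion. The assertions about $*$-sequences follow from Proposition \ref{ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
Since $P_{\lambda_0}$ has a single finite critical point, it has no rotation domains, its only parabolic point is $0$, and $\nu=q$ \cite{Mil}. For large $n$, the origin is a simple fixed point of $P_{\lambda_n}^q$. Any other fixed point near $0$ has exact period $q$, because $\lambda_0$ is primitive. So the $q+1$ fixed points are $0$ and a $q$-cycle, of multiplier $\mu_n$ say, and they are simple. By \eqref{sum},
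$$\frac1{1-\lambda_n^q}+\frac q{1-\mu_n}=O(1).$$
Hence the convergence is horocyclic exactly when $|\re(1/(1-\lambda_n^q))|\to\infty$, and in that case we have a $*$-sequence with exceptional point $0$. Theorems \ref{nec} and \ref{equiv} complete the proof.
\end{proof}

\begin{thebibliography}{Ou99}

\bibitem[BT]{BT} X. Buff and Tan Lei, \emph{Dynamical convergence and polynomial vector fields}, J. Differential Geom. 77 (2007), 1--41.

\bibitem[Ch]{Ch} A. Ch\'eritat, Habilitation thesis, Universit\'e Paul Sabatier, Toulouse, 2008.

\bibitem[D]{D} A. Douady, \emph{Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. 49, Amer. Math. Soc., 1994, 91--138.

\bibitem[DES]{DES} A. Douady, F. Estrada and P. Sentenac, \emph{Champs de vecteurs polynomiaux sur $\mathbb C$}, unpublished manuscript.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--85.

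\bibitem[H]{H} J. H. Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in Topological Methods in Modern Mathematics, Publish or Perish, 1993, 467--511.

\bibitem[Mc]{Mc} C. T. McMullen, \emph{Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps}, Comment. Math. Helv. 75 (2000), 535--593.

\bibitem[Mil]{Mil} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Ou99]{Ou99} R. Oudkerk, \emph{The parabolic implosion for $f_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$}, Ph.D. thesis, University of Warwick, 1999.

\bibitem[Ou02]{Ou02} R. Oudkerk, \emph{The parabolic implosion: Lavaurs maps and strong convergence for rational maps}, Contemp. Math. 303, Amer. Math. Soc., 2002, 79--105.

\bibitem[PZ1]{PZ1} C. L. Petersen and S. Zakeri, \emph{Hausdorff limits of external rays: the topological picture}, arXiv:2309.01027.

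\bibitem[PZ2]{PZ2} C. L. Petersen and S. Zakeri, \emph{Buff forms and invariant curves of near-parabolic maps}, arXiv:2412.17125.

\bibitem[R1]{R1} J. Rib\'on, \emph{Multisummability of unfoldings of tangent to the identity diffeomorphisms}, arXiv:1009.3518.

\bibitem[R2]{R2} J. Rib\'on, \emph{Topological rigidity of unfoldings of resonant diffeomorphisms}, arXiv:1206.2886.

\bibitem[W]{W} X. Wang, \emph{Continuity of Julia sets and invariant rays}, arXiv:2602.20588.

\end{thebibliography}

\end{document}
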